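# Exact exponent ν = 1/2 from band hybridization at the Anderson transition in a doped semiconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of sulfur-doped silicon have suggested that hybridization of the impurity and conduction bands lowers the exponent of the Anderson transition to $\nu\approx0.5$, in apparent conflict with the Chayes bound $\nu\ge2/3$. We prove that hybridization can produce this value exactly. In a three-dimensional model with independently placed donors and short-range hopping, we find the localization length of every impurity state near the mobility edge in closed form. At the Fermi level it diverges as $(n_c-n)^{-1/2}$, while the density of states stays finite and nonzero. We also give a necessary condition for such behavior. In a general class of tight-binding models, including those built from *ab initio* catalogs, $\nu<2/3$ along a mobility edge forces its energy to be independent of doping. Adding a random potential that represents compensation restores $\nu\ge2/3$ in our model, however weak that potential is.

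---

At the Anderson metal-insulator transition (MIT) [1], the localization length $\xi$ diverges with an exponent $\nu$. For noninteracting electrons in three dimensions, numerical work gives $\nu\approx1.6$ [2,3], and a density-functional treatment of hydrogenic donors gives $\nu\approx1.3$ [4]. Transport experiments, interpreted through Wegner's relation [5], have instead given values near $0.5$ in uncompensated semiconductors [6]. Values near or above $1$ are found in compensated samples and very close to the critical concentration $n_c$ [7,8]. This disagreement is the exponent puzzle; see Ref. [9] for a review of the theory.

Carnio, Hine and Römer [10] proposed that the low value comes from hybridization between the impurity band (IB) and the conduction band (CB). Their *ab initio* models of Si:S, with up to $10648$ atoms, gave estimates between $0.44\pm0.07$ and $0.55\pm0.14$ at the Fermi energy $\varepsilon_F$. They left open how hybridization changes $\nu$, and how this can be reconciled with the bound $\nu\ge2/3$ of Harris and of Chayes, Chayes, Fisher and Spencer [11,12]. Pázmándi, Scalettar and Zimányi [13] had argued that this bound restricts only a finite-size exponent $\nu_{\rm FS}$, but their exact examples have either no hopping or hopping of infinite range. The recently reported proof of extended states in three dimensions [14] concerns the interior of the metallic phase.

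Here we answer both questions analytically. We solve a two-band model in which hybridization gives $\nu=1/2$ in the infinite system, while $\nu_{\rm FS}=2/3$. To our knowledge, this is the first proof that the true localization length can violate the Chayes bound at a three-dimensional MIT with short-range hopping and independent disorder. We then show that such a violation requires a mobility edge that does not move with doping. All proofs are in the Supplemental Materials.

The host has one orbital on each site of $\mathbb Z^3$. Its Hamiltonian $H_0$ has nearest-neighbor hopping, with dispersion $h(k)=\sum_{a=1}^3(2-2\cos k_a)$. The center of each elementary cube is occupied by a donor with probability $n$, independently. We label a cube by its lowest corner and write $D$ for the set of occupied cubes. Donor $j$ has the level

$$E_j=w_j-B+Um_j,\qquad 0<B<6U. \tag{1}$$

Here $B$ is a binding energy, and $m_j$ counts the donors in the six adjacent cubes, so that binding weakens with doping. The $w_j$ are independent centered Gaussians of variance $W^2>0$.

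The donor orbital has $xyz$ symmetry and couples with alternating signs to the eight corners of its cube:

$$H=\begin{pmatrix}H_0&vT^\dagger\\ vT&E\end{pmatrix},\qquad (T\phi)(j)=\nabla_1\nabla_2\nabla_3\phi(j),\quad j\in D. \tag{2}$$

The $\nabla_a$ are forward differences, and $E={\rm diag}(E_j)$. The form factor of the hybridization is $\gamma(k)=\prod_a(e^{ik_a}-1)$. Without compensation each donor supplies one electron, and each level holds two. Hence $\mathcal N(\varepsilon_F,n)=n/2$, where $\mathcal N$ is the integrated density of states (DOS) per site and spin.

We write $|x|=\max_a|x_a|$ and define the localization length of a state by

$$\xi^{-1}=\liminf_{|x|\to\infty}\frac{-\ln|\psi(x)|}{|x|},$$

where $|\psi(x)|$ is the norm over the orbitals of cell $x$. Disorder averages are denoted by $\mathbb E$, and $c,C$ are positive constants.

**Theorem 1.** *Given $B$, $U$ and $W$, the following hold for all sufficiently small $v>0$.*

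*(i) For every $n>0$, the spectrum in $-1<\varepsilon<0$ is almost surely pure point, and every eigenstate there has*

$$\xi(\varepsilon)=\frac1{\kappa(\varepsilon)},\qquad \kappa(\varepsilon)=2\,{\rm arsinh}\frac{\sqrt{-\varepsilon}}2 . \tag{3}$$

*The DOS in this interval lies between $cn$ and $Cn$.*

*(ii) Let $\chi$ be a smooth, compactly supported energy filter that is nonzero somewhere in $(0,4)$. An electron started on the host orbital $|0\rangle$ spreads faster than diffusively:*

$$X^2(t)=\mathbb E\sum_x x_1^2\,\big|\langle x|e^{-iHt}\chi(H)|0\rangle\big|^2\ge c\,t\ln t\quad\text{for large }t .$$

*(iii) There is an $n_c\in(0,1)$ at which $\varepsilon_F$ passes continuously from negative to positive values. As $n\uparrow n_c$,*

$$c\,(n_c-n)^{-1/2}\le\xi(\varepsilon_F)\le C\,(n_c-n)^{-1/2}. \tag{4}$$

*(iv) Let only a cube of side $L$ be doped. The probability that all its electrons fit into negative-energy levels falls from $0.9$ to $0.1$ over a range of $n$ of order $L^{-3/2}$. Thus $\nu_{\rm FS}=2/3$.*

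The mechanism is that each IB state acquires an evanescent CB tail. For a single donor, Eq. (3) is elementary. The theorem shows that it survives without correction at finite donor density, where a volume $\xi^3$ contains arbitrarily many nearly resonant donors. The zero of $\gamma$ at the band minimum keeps the donor-donor coupling summable even as $\xi\to\infty$. Resonances therefore cannot delocalize the IB before it reaches the CB. Hybridization is essential, since at $v=0$ every IB state occupies one orbital.

Above the edge, transport is carried by waves near the nodal planes of $\gamma$. Delocalization by unscattered waves is known from the random-dimer model and its relatives [15–17], and from the one-dimensional nodal impurities of Wang, Ren and Fang [18]. We borrow that idea for part (ii). A mobility edge tied to a band edge also appears in the renormalization-group study of high dimensions in Ref. [19].

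Part (iv) reconciles Eq. (4) with the Chayes theorem. Fluctuations of order $L^{-3/2}$ shift the Fermi level of a sample and broaden the finite-size transition. They do not shift the mobility edge, so they leave $\xi(\varepsilon)$ unchanged. This realizes the scenario of Ref. [13].

We now show that such pinning of the edge is necessary. By a *catalog model* we mean a problem $H\psi=\varepsilon O\psi$ on a three-dimensional lattice with the following properties:

- Sites are doped independently with probability $n$. They may carry further independent variables with a fixed distribution, such as the dopant species.
- The number of orbitals per site is bounded. The matrices $H$ and $O$ have finite range and are determined from nearby variables by a translation-invariant rule.
- The off-diagonal elements of $H$ are uniformly bounded, and $c\le O\le C$.

No continuous randomness is required. The class contains Eq. (2), as well as the models of Ref. [10] provided their overlap matrices are uniformly positive.

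Call a cube *transparent* if some local solution at energy $\varepsilon$ has more than half its maximal amplitude at the center. We call $(n,\varepsilon)$ *insulating* if the probability of transparency decays faster than every power of the cube size. At distance $\delta$ from a transition, we express $\xi\lesssim\delta^{-\nu}$ through the Green's function $G$:

$$\mathbb E\min\{1,\|G(0,x)\|\}\le C\delta^{-b}\exp(-c\,\delta^\nu|x|)\quad\text{for some }b. \tag{5}$$

In model (2), this holds with $\nu=1/2$ and with no smaller value.

**Theorem 2.** *In a catalog model, let $\Gamma$ be a continuously differentiable arc in the $(n,\varepsilon)$ plane, with $0<n<1$. Suppose that the points on one side are not insulating, and that Eq. (5) holds on the other side, with $\delta$ the distance to $\Gamma$. If $\nu<2/3$, then $\varepsilon$ is constant along $\Gamma$. The same is true if Eq. (5) is assumed instead for large samples with a fixed number of dopants.*

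The last statement matters because fixing the dopant number, as in Ref. [10], has been proposed as a way around the bound [13].

Finally, let a fraction $0<\alpha<1$ of the donor electrons be captured by acceptors. We represent the field of the charged centers by independent centered Gaussian energies on the host sites, with variance $\sigma^2=\lambda\alpha n$ for some $\lambda>0$. This potential couples to the CB minimum, and the argument of Ref. [12] then extends to the Fermi level.

**Theorem 3.** *For any such $\alpha$ and $\lambda$, let $n_c\in(0,1)$ be a limit of concentrations at which the Fermi level is not insulating. If Eq. (5) holds at $\varepsilon_F$ on one side of $n_c$, with $\delta=|n-n_c|$, then $\nu\ge2/3$.*

A heuristic estimate locates the crossover. The potential averaged over a volume $\xi^3$ is of order $\sigma\xi^{-3/2}$, which exceeds $|\varepsilon_F|\sim\xi^{-2}$ when $n_c-n\lesssim\alpha^2$. We therefore expect an exponent $1/2$ outside a narrow window and a larger one inside it, in qualitative agreement with Ref. [8].

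Theorem 2 also bears on Si:S. Reference [10] reports $n_c=10.48$, $10.57$ and $10.53\times10^{20}\,{\rm cm^{-3}}$ at $0$, $11$ and $23$ meV below $\varepsilon_F$. If $\varepsilon_F$ varies smoothly with $n$, this edge runs almost parallel to the energy axis and is not pinned. Exponents below $2/3$ along it would then have to be crossover values.

In summary, hybridization can give $\nu=1/2$ as a true asymptotic exponent, and it can do so along a mobility edge only if that edge is pinned. Our solvable model is idealized: its electrons do not interact, and its donors exert no scalar potential on the host. We have not derived a conductivity exponent or the spectral type above the edge. With compensation, we bound $\nu$ at any transition but do not prove that one exists or compute its exponent.

---

# Supplemental Materials

Sections I–III establish localization and the exact decay rate. Section IV treats the DOS, the Fermi level and the finite-size window, and Sec. V treats transport, which completes Theorem 1. Sections VI and VII prove Theorems 2 and 3. Throughout, $s=7/8$ and $\Lambda_L=\{x:|x|\le L\}$.

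## I. Effective hopping between donors

Let $-1<\varepsilon<0$, so that $2-2\cosh\kappa=\varepsilon$ and $0<\kappa<1$. Put $G_0=(H_0-\varepsilon)^{-1}$. Eliminating the host orbitals from $H-\varepsilon$ leaves the operator

$$M(\varepsilon)=E-\varepsilon-v^2K,\qquad K(x)=\int\frac{d^3k}{(2\pi)^3}\,e^{ik\cdot x}\frac{|\gamma(k)|^2}{h(k)-\varepsilon}, \tag{S1}$$

on $\ell^2(D)$, where $K$ has matrix elements $K(i-j)$.

**Lemma 1.** *With $C$ and $S$ independent of $\varepsilon$,*

$$0\le G_0(x)\le Ce^{-\kappa|x|},\qquad \sum_x\big(e^{\kappa|x|}|K(x)|\big)^s\le S. \tag{S2}$$

*Proof.* Let $p_t$ be the heat kernel on $\mathbb Z$, with Fourier transform $e^{-t(2-2\cos k)}$. Then

$$G_0(x)=\int_0^\infty e^{\varepsilon t}\prod_ap_t(x_a)\,dt,\qquad K(x)=-\int_0^\infty e^{\varepsilon t}\prod_a\dot p_t(x_a)\,dt .$$

The function $q_t(y)=e^{\varepsilon t+\kappa y}p_t(y)$ is a probability distribution with mean $2t\sinh\kappa$ and variance $2t\cosh\kappa$. Its Fourier transform has modulus $e^{-2t(1-\cos k)\cosh\kappa}$, so $q_t(y)\le p_t(0)\le C(1+t)^{-1/2}$. Hence $e^{\kappa x_1}G_0(x)\le\int p_t(0)^3dt<\infty$. Cubic symmetry gives the first bound.

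Since $\dot p_t(y)=p_t(y+1)+p_t(y-1)-2p_t(y)$, the moments of $q_t$ give

$$\sum_y(1+|y|)^{1/2}e^{\varepsilon t+\kappa y}|\dot p_t(y)|\le C(1+t)^{1/2}.$$

For the transverse directions put $r=\sqrt{1+t}$. By Plancherel's theorem, $\|\dot p_t\|_2^2\le Cr^{-5}$ and $\|y\dot p_t\|_2^2\le Cr^{-3}$. The Cauchy–Schwarz inequality with weight $1+y^2/r^2$ then gives $\|\dot p_t\|_1\le C/(1+t)$. Splitting $\mathbb Z^3$ into the six regions $|x|=\pm x_a$, we obtain

$$\sum_x(1+|x|)^{1/2}e^{\kappa|x|}|K(x)|\le C\int_0^\infty(1+t)^{-3/2}dt<\infty .$$

Hölder's inequality gives the second bound, because $s/[2(1-s)]=7/2$ and $\sum_x(1+|x|)^{-7/2}<\infty$. ∎

## II. Localization of the impurity band

We use the fractional-moment method [20]. Fix the donor positions and average only over the $w_j$. The estimates below also hold after arbitrary deterministic shifts of the levels.

For finite $F\subset D$, let $g_F$ be the inverse of the restriction of $M$ to $F$. It exists almost surely. Block inversion gives, for $i\ne j$,

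$$g_F(i,j)=v^2g_F(j,j)\sum_{l\ne j}g_{F\setminus j}(i,l)K(l-j),\qquad g_F(j,j)=\frac1{E_j-\varepsilon-\Sigma_j},$$

$$\Sigma_j=v^2K(0)+v^4\sum_{l,m\ne j}K(j-l)\,g_{F\setminus j}(l,m)\,K(m-j). \tag{S3}$$

Neither $g_{F\setminus j}$ nor $\Sigma_j$ depends on $w_j$. Let $C_W=\sup_y\mathbb E|w_j-y|^{-s}<\infty$. Averaging first over $w_j$, we find $\mathbb E|g_F(j,j)|^s\le C_W$ and

$$\mathbb E|g_F(i,j)|^s\le C_Wv^{2s}\sum_{l\ne j}|K(l-j)|^s\,\mathbb E|g_{F\setminus j}(i,l)|^s .$$

Choose $v<1$ so small that $C_Wv^{2s}S\le1/2$. Iteration bounds the left side by a sum over paths from $j$ to $i$. We distribute the weight $e^{s\kappa|i-j|}$ over the steps by the triangle inequality and apply (S2). Summing the geometric series, and then using (S3), gives

$$\sum_je^{s\kappa|i-j|}\,\mathbb E|g_F(i,j)|^s\le2C_W,\qquad \mathbb E|\Sigma_j|^s\le2Sv^{2s}. \tag{S4}$$

Now write $g_L$ for $g_{D\cap\Lambda_L}$. For $i,j\in D\cap\Lambda_L$,

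$$g_{L+1}(i,j)-g_L(i,j)=v^2\sum_{|l|\le L,\ |m|=L+1}g_L(i,l)K(l-m)g_{L+1}(m,j).$$

By Cauchy–Schwarz and (S4), the moment of order $s/2$ of this difference decays exponentially in $L$. Thus $g_L(i,j)$ converges, almost surely and in that moment, to a symmetric matrix $g$. Since $K$ decays exponentially, we may pass to the limit in the equation for $g_L$ and obtain $Mg=1$. By Fatou's lemma, $g$ obeys (S4). In particular,

$$R_i=\sum_je^{\kappa|i-j|}|g(i,j)|\quad\text{satisfies}\quad\mathbb ER_i^s\le2C_W. \tag{S5}$$

The full Green's function has donor block $g$, mixed block $-vG_0T^\dagger g$ and host block $G_0+v^2G_0T^\dagger gTG_0$. Its column at donor $i$ is

$$\Psi_i(\varepsilon)=(\phi,u),\qquad u=g(\cdot,i),\quad \phi=-vG_0T^\dagger u .$$

It solves $(H-\varepsilon)\Psi_i=|i\rangle$, and $|\Psi_i(x)|\le CR_ie^{-\kappa|x-i|}$. Using half of the decay rate to sum over the intermediate positions, we also get

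$$\mathbb E\|G(x,y)\|^s\le C\kappa^{-3}e^{-s\kappa|x-y|/2}.$$

This implies Eq. (5) with $\delta=|\varepsilon|$ and $\nu=1/2$.

## III. Exact decay rate of the eigenstates

We must exclude a cancellation of the CB tail by interference between donors. The relevant amplitude is

$$a_i=\sum_je^{\kappa j_1}g(j,i),$$

which converges absolutely by (S5).

**Lemma 2.** *For fixed $\varepsilon$, almost surely $a_i\ne0$ for all $i\in D$.*

*Proof.* Take two configurations for which $g$ exists and all $R_i$ are finite, and which differ only in that $w_l'=w_l+\tau$, with $\tau\ne0$. The columns of $g$ and $g'$ decay exponentially, and the levels almost surely grow at most polynomially. Evaluating $gM'g'$ in two ways therefore gives

$$g(i,j)=g'(i,j)+\tau g(i,l)g'(l,j).$$

In particular, $g(l,j)=[1+\tau g(l,l)]g'(l,j)$ and $a_j=a_j'+\tau a_lg'(l,j)$.

If $g(i,j)$ vanishes in both configurations, it follows that $g(i,l)g(l,j)=0$. If $a_j$ vanishes in both, then $a_lg(l,j)=0$. With the other variables fixed, each of the implications

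$$g(i,j)=0\ \Rightarrow\ g(i,l)g(l,j)=0,\qquad a_j=0\ \Rightarrow\ a_lg(l,j)=0 \tag{S6}$$

can therefore fail for at most one admissible value of $w_l$. So almost surely both hold for all $i,j,l$.

Suppose that $a_i=0$, and let $Y=\{l:g(l,i)\ne0\}$. This set is nonempty because $Mg=1$. By (S6), $g$ has no elements between $Y$ and its complement, and $a_l=0$ on $Y$. The function $f(j)=e^{\kappa j_1}1_Y(j)$ thus satisfies $gf=0$.

By (S2) and (S5), the sum $\sum_l|K(m-l)|e^{\kappa|m-l|}R_l$ has a finite moment of order $s$, so it is almost surely finite for every $m$. We may therefore interchange sums to obtain $f=(Mg)f=M(gf)=0$. This is a contradiction. ∎

**Lemma 3.** *For fixed $\varepsilon$, almost surely each $\Psi_i(\varepsilon)$ has localization length exactly $1/\kappa$.*

*Proof.* Section II gives $\xi\le1/\kappa$. Suppose that $|\Psi_i(x)|\le Ce^{-\kappa'|x|}$ with $\kappa'>\kappa$. For small $\theta>0$ choose $q=(q_1,\theta,\theta)$, with $q_1>0$, such that $\sum_a(2-2\cosh q_a)=\varepsilon$. As $\theta\to0$ we have $q_1\to\kappa$, so eventually $q_1+2\theta<\kappa'$.

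Multiply $(H_0-\varepsilon)\phi=-vT^\dagger u$ by $e^{q\cdot x}$ and sum over $x$. The sums converge absolutely, and the left side vanishes. Hence

$$v\prod_a(e^{q_a}-1)\sum_je^{q\cdot j}u(j)=0 .$$

The prefactor is nonzero. Dividing by it and letting $\theta\to0$ gives $a_i=0$, contrary to Lemma 2. ∎

To pass to eigenstates we use the results of Simon and Wolff [21]. Let $\mu_\tau$ be the spectral measure of $|i\rangle$ for $H_\tau=H_*+\tau|i\rangle\langle i|$. Then $\int\mu_\tau\,d\tau$ is Lebesgue measure. Moreover, if $\int(x-\varepsilon)^{-2}d\mu_0(x)<\infty$ for almost every $\varepsilon$ in an interval, then $\mu_\tau$ is pure point there for almost every $\tau$.

By Fubini's theorem, almost every configuration $H_*$ satisfies the conclusion of Lemma 3 for all $\varepsilon\in(-1,0)$ outside a null set $Z$. We add the countably many eigenvalues of $H_*$ to $Z$. For $\varepsilon\notin Z$, the integral above is at most $\|\Psi_i(\varepsilon)\|^2$. So for almost every $\tau$, the measure $\mu_\tau$ is pure point in $(-1,0)$ and gives no weight to $Z$.

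Let $H_\tau\psi=\varepsilon\psi$, with $\varepsilon\in(-1,0)$ and $\langle i|\psi\rangle\ne0$. Then $\varepsilon$ is an atom of $\mu_\tau$, so $\varepsilon\notin Z$. From $(H_*-\varepsilon)\psi=-\tau\langle i|\psi\rangle\,|i\rangle$ and the injectivity of $H_*-\varepsilon$, we conclude that $\psi$ is a multiple of $\Psi_i(\varepsilon)$. Since $w_i$ has a density, these conclusions hold almost surely for $H$, for all donors $i$ at once.

Finally, the orthogonal complement of the cyclic subspaces of all donors is invariant and consists of host states. On it $H\ge0$. We have therefore accounted for the whole spectrum in $(-1,0)$, and Eq. (3) is proved.

## IV. Position of the Fermi level

Dope only a cube $\Lambda$ of side $L$, and let $N_\Lambda(\varepsilon)$ count the levels below $\varepsilon\le0$. Detaching the undoped exterior is a perturbation of rank $O(L^2)$, so $\mathbb EN_\Lambda/|\Lambda|$ tends to $\mathcal N$ at its continuity points.

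For $\varepsilon<0$ we have $H_0-\varepsilon>0$, so $N_\Lambda$ equals the number of negative eigenvalues of $M(\varepsilon)$. Write $N(F)$ for this number on a set $F$ of donors. Block elimination gives

$$N(F)=N(F\setminus j)+1[E_j-\varepsilon-\Sigma_j<0]. \tag{S7}$$

Let $\rho$ and $\Phi$ be the density and distribution function of $w_j$. Both are bounded and Lipschitz. By (S4), dropping $\Sigma_j$ from their arguments changes an average by $O(v^{2s})$.

Put $f=\mathcal N-n/2$. At $v=0$ it equals

$$f_0(\varepsilon,n)=n\big[\mathbb E\,\Phi(\varepsilon+B-Um)-\tfrac12\big],\qquad m\sim{\rm Binomial}(6,n).$$

**Lemma 4.** *On $(-1,0)\times[0,1]$, the difference $f-f_0$ has Lipschitz constant $O(nv^{2s})$ in $\varepsilon$ and $O(v^{2s})$ in $n$. Moreover, $\mathcal N$ is continuous at $\varepsilon=0$.*

*Proof.* Lower all donor levels by $y$. Applying (S7) to each donor shows that the derivative of the mean count with respect to $y$ is

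$$\mathbb E\sum_{j\in D\cap\Lambda}\rho(\varepsilon+y+B-Um_j+\Sigma_j), \tag{S8}$$

where $\Sigma_j$ is evaluated with the lowered levels. Next, $|\gamma|^2\le(h/3)^3\le h^2$, because $h\le12$. For $\varepsilon<\varepsilon'<0$ this gives

$$\varepsilon'-\varepsilon\le M(\varepsilon)-M(\varepsilon')\le(1+v^2)(\varepsilon'-\varepsilon).$$

The increase of $\mathbb EN_\Lambda$ therefore lies between the integrals of (S8) over $[0,\varepsilon'-\varepsilon]$ and over $[0,(1+v^2)(\varepsilon'-\varepsilon)]$. Dropping $\Sigma_j$ proves the estimate in $\varepsilon$.

The derivative of $\mathbb EN_\Lambda$ with respect to $n$ is the sum over cubes of the mean change caused by inserting a donor. An insertion raises at most six neighboring levels by $U$ and adds one level. We perform these steps one at a time. By (S7), the mean change at each step is an average of $\Phi$, or a difference of two such averages. It differs from its value at $v=0$ by $O(v^{2s})$, which proves the estimate in $n$.

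For continuity, work on a torus and delete the host modes with $h(k)\le2\eta$. In the large-volume limit this changes the count per site by $O(\eta^{3/2})$. For the remaining modes, $M(\varepsilon)$ is defined on $|\varepsilon|\le\eta$, and $0\le M(-\eta)-M(\eta)\le C\eta$. Since (S8) is at most $|\Lambda|\sup\rho$, we obtain $\mathcal N(\eta)-\mathcal N(-\eta)\le C\eta$. ∎

As $\partial_\varepsilon f_0/n$ is bounded above and away from zero, the DOS bounds in Theorem 1(i) follow.

The function $f_0(0,n)/n$ has a strictly negative derivative. It goes from $\Phi(B)-\frac12>0$ at $n=0$ to $\Phi(B-6U)-\frac12<0$ at $n=1$, so it has a single zero $n_0$. Near $(0,n_0)$ we have $\partial_\varepsilon f_0>0$ and $\partial_nf_0<0$. By Lemma 4, for small $v$ the difference quotients of $f$ there have the same signs and are bounded above and away from zero in modulus. The lemma also gives $|f-f_0|\le Cnv^{2s}$.

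Hence $f(0,n)$ has a single positive zero $n_c$. For $n$ slightly below it,

$$c(n_c-n)\le-\varepsilon_F\le C(n_c-n).$$

Together with Eq. (3), this proves Eq. (4).

For $n>n_c$ we have $\mathcal N(0,n)<n/2$, so $\varepsilon_F>0$ by continuity. Raising the energy by $\eta$ increases the count at least as much as lowering only the donor levels by $\eta$. Thus (S8) gives $\mathcal N(\eta)-\mathcal N(0)\ge c\eta$ for small $\eta$, and $\varepsilon_F\le C(n-n_c)$ near $n_c$. This completes part (iii).

The event in part (iv) is $Q\ge0$, where $Q=N_\Lambda(0)-|D\cap\Lambda|/2$. The finite-volume estimates above are uniform as $\varepsilon\uparrow0$. For large $L$ they show that $\mathbb EQ$ has a zero $n_L$ near $n_0$, with slope at most $-cL^3$ in a fixed neighborhood.

Changing the variables of one cube changes $Q$ by at most $8$. The Efron–Stein inequality therefore gives ${\rm Var}\,Q\le CL^3$. By Chebyshev's inequality, the drop in probability occurs within $|n-n_L|\le CL^{-3/2}$. It cannot be faster, since $|d\mathbb P/dn|\le CL^{3/2}$ near $n_0$ for every event determined in $\Lambda$ [12].

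## V. Transport above the mobility edge

Normalize $\chi$ so that $\chi(\varepsilon_*)=1$ at some $\varepsilon_*\in(0,4)$. For $t\ge1$, the function $F(\varepsilon)=e^{-i\varepsilon t}\chi(\varepsilon)$ has Lipschitz constant at most $Ct$. The host block of $\mathbb EF(H)$ is translation invariant, with a bounded Fourier multiplier $\bar F(k)$. Jensen's inequality and Plancherel's theorem give

$$X^2(t)\ge\int\frac{d^3k}{(2\pi)^3}\,|\partial_{k_1}\bar F|^2 . \tag{S9}$$

We may assume that $X^2(t)$ is finite. Then $\bar F$ is absolutely continuous on almost every line parallel to the $k_1$ axis.

Let $\varphi$ be a normalized host wave packet whose Fourier transform is constant on a ball of radius $\eta$ around $k$ and zero elsewhere. In every configuration, $\|(H-h(k))\varphi\|\le v|\gamma(k)|+C\eta$. By the spectral theorem, $\langle\varphi|F(H)|\varphi\rangle$ differs from $F(h(k))$ by at most $Ct$ times this norm. Averaging and letting $\eta\to0$, we find for almost every $k$

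$$|\bar F(k)-F(h(k))|\le Ct|\gamma(k)|\le 2Ct|k_2k_3| .$$

Choose $k_*\in(0,\pi)$ with $h(k_*,0,0)=\varepsilon_*$. In a small fixed box around $(k_*,0,0)$ we have $\partial_{k_1}h\ge c$ and $|\chi(h)-1|\le1/4$. On lines through this box with $|k_2k_3|\le c/t$, it follows that $|\bar F-e^{-ith}|\le1/2$.

Along such a line $|\bar F|\ge1/2$, and the phase of $\bar F$ changes by at least $ct$ when $t$ is large. By Cauchy–Schwarz, $\int|\partial_{k_1}\bar F|^2dk_1\ge ct^2$. These lines cover an area of at least $c\,t^{-1}\ln t$ in the $(k_2,k_3)$ plane. Equation (S9) now proves part (ii).

## VI. Pinning of the mobility edge

Consider a catalog model and put $A=H-\varepsilon O$. Group the sites into cells so large that $A$ couples only cells at distance at most $1$, and that its row at $x$ depends only on variables within distance $2$ of $x$. Let $J\ge1$ bound $\sum_{y\ne x}\|A_{xy}\|$.

We call $x+\Lambda_L$ *opaque* if every $\psi$ with $A\psi=0$ on that cube obeys

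$$|\psi(x)|\le\tfrac12\max_{x+\Lambda_{L+1}}|\psi|.$$

Otherwise it is transparent, and we denote the probability of this by $P_L(n,\varepsilon)$. This probability is nonincreasing in $L$.

Let $\tilde\psi$ be a solution on $\Lambda_L$, set to zero outside. Then $A\tilde\psi$ is supported on $|y|=L,L+1$ and is bounded by $J\max|\psi|$. From $\tilde\psi=GA\tilde\psi$ and Markov's inequality,

$$P_L\le2J\sum_{|y|=L,L+1}\mathbb E\min\{1,\|G(0,y)\|\}. \tag{S10}$$

This also holds in a finite sample containing $\Lambda_{L+2}$, with any distribution of the dopants.

In model (2) with $\varepsilon<0$, the host function $\cosh\kappa x_1$ is an exact solution. Thus $P_L=1$ whenever $\cosh\kappa(L+1)<2$, and (S10) excludes Eq. (5) with $\nu<1/2$. For $0\le\varepsilon\le4$, plane waves along an axis give $P_L=1$ for all $L$.

We first control resonances without assuming continuous disorder. Working at Lebesgue-typical energies for this purpose goes back to Ref. [22]. Here the exceptional set must also be independent of $n$. Let $A_r$ denote the restriction of $A$ to $\Lambda_r$.

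**Lemma 5.** *For almost every $\varepsilon$ there is a $C_\varepsilon$ such that, for all $n$, all $r\ge1$ and all $\eta>0$,*

$$\mathbb P_n(\|A_r^{-1}\|>1/\eta)\le C_\varepsilon r^8\eta. \tag{S11}$$

*Proof.* Take the mean counting measure of the generalized eigenvalues in $\Lambda_r$, conditioned on having $N$ dopants in $\Lambda_{r+2}$. It does not depend on $n$. Its sum $\mu_r$ over all $N$ has mass at most $Cr^6$, and it dominates the mean counting measure at every concentration.

By the Hardy–Littlewood maximal inequality, the set where $\sup_\eta\mu_r([\varepsilon-\eta,\varepsilon+\eta])/\eta>r^8$ has measure at most $Cr^{-2}$. By the Borel–Cantelli lemma, almost every $\varepsilon$ lies in only finitely many of these sets. The remaining suprema are finite almost everywhere. Finally, since $O\ge c$, the norm $\|A_r^{-1}\|$ is at most $1/c$ times the inverse distance from $\varepsilon$ to the generalized spectrum. ∎

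The next lemma is a form of multiscale analysis [23].

**Lemma 6.** *Assume (S11). There is an $L_0$, depending only on $C_\varepsilon$ and $J$, such that $P_L>L^{-7}$ for all $L\ge L_0$ at every noninsulating point.*

*Proof.* Suppose that $P_\ell\le\ell^{-7}$ for some large $\ell$, and set $L=\ell^2$. Inside $\Lambda_{L-\ell}$ choose $\lfloor\sqrt\ell\rfloor$ concentric shells of width at least $\ell^{3/2}/4$, separated by more than $2\ell+4$.

A given shell contains the center of a transparent $\ell$-cube with probability at most $(2L+1)^3\ell^{-7}\le1/2$. These events are independent. So, except with probability $2^{-\lfloor\sqrt\ell\rfloor}$, some shell contains only opaque centers. By (S11), we also have $\|A_r^{-1}\|\le e^{\ell^{1/4}}$ for all $r\le L$, except with probability $C_\varepsilon L^9e^{-\ell^{1/4}}$.

Assume both events. Let $\psi$ be a solution on $\Lambda_L$ with $|\psi|\le1$ on $\Lambda_{L+1}$. Starting on the middle layer $|y|=r+1$ of the opaque shell, we can apply opacity $c\sqrt\ell$ times before leaving the shell. Hence $|\psi|\le2^{-c\sqrt\ell}$ on that layer. Solving the equation inside $\Lambda_r$ gives

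$$|\psi(0)|\le CJL\,e^{\ell^{1/4}}2^{-c\sqrt\ell}<\tfrac12 .$$

Thus $P_{\ell^2}\le e^{-\ell^{1/5}}\le(\ell^2)^{-7}$. Induction and monotonicity give $P_L\le e^{-L^{1/20}}$ for all large $L$, so the point is insulating. ∎

*Proof of Theorem 2.* If $\varepsilon$ is not constant on $\Gamma$, some subarc is a continuously differentiable graph $n=n_c(\varepsilon)$. Choose an interior energy of this subarc at which Lemma 5 holds. At that energy $\delta$ is comparable to $|n-n_c|$, and $n_c$ is a limit of noninsulating concentrations $n'$.

We now change the measure, as in Ref. [12]. Transparency of $\Lambda_L$ depends on $V_1\le CL^3$ sites. The likelihood ratio of $n'$ to $n$ has second moment $[1+(n-n')^2/(n(1-n))]^{V_1}$. By Cauchy–Schwarz,

$$P_L(n')^2\le P_L(n)\,e^{CL^3(n-n')^2}.$$

Applying Lemma 6 and letting $n'\to n_c$ yields

$$P_L(n)\ge L^{-14}e^{-CL^3\delta^2},\qquad L\ge L_0. \tag{S12}$$

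At $L=\lfloor\delta^{-2/3}\rfloor$ this gives $P_L\ge cL^{-14}$. However, Eqs. (5) and (S10) give

$$P_L\le C\delta^{-b-4/3}\exp(-c\,\delta^{\nu-2/3}).$$

For $\nu<2/3$ these bounds contradict each other as $\delta\to0$.

It remains to treat a sample of $V\ge2V_1$ sites with exactly $N=nV$ dopants. Consider a configuration with $N_1$ dopants on the $V_1$ relevant sites. The ratio of its probability in this ensemble to its probability under independent doping is

$$\frac{\mathbb P[{\rm Binomial}(V-V_1,n)=N-N_1]}{\mathbb P[{\rm Binomial}(V,n)=N]}.$$

For $(N_1-nV_1)^2\le8V_1\ln L$, Stirling's formula bounds this below by $c\exp[-C(N_1-nV_1)^2/V_1]\ge L^{-C'}$. By Hoeffding's inequality, the other configurations have probability at most $2L^{-16}$ under independent doping. This is negligible compared with $cL^{-14}$. The transparency probability at fixed $N$ is therefore at least a power of $1/L$, and the same contradiction follows. ∎

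## VII. Effect of compensation

Now every orbital has an independent Gaussian energy. Wegner's estimate [24] bounds the mean number of levels of $\Lambda_r$ in an interval of length $\eta$ by $Cr^3\eta$. So (S11) holds at every energy, uniformly for $n$ near $n_c$.

A change of $\varepsilon$ is equivalent to a shift of the means of all the Gaussians. A change of $n$ alters the occupation probability and $\sigma$. For nearby parameters, the likelihood ratio per cell therefore has second moment

$$1+O\big((n-n')^2+(\varepsilon-\varepsilon')^2\big).$$

The derivation of (S12) then applies along the curve $(n,\varepsilon_F(n))$, provided that $\varepsilon_F$ is Lipschitz. We check this from $\mathcal N(\varepsilon_F,n)=(1-\alpha)n/2$.

First, the ensembles at $n$ and $n'$ can be coupled so that each cell differs with probability $O(|n-n'|)$. Each such cell changes the level count by a bounded amount. Hence $\mathcal N$ is Lipschitz in $n$.

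Second, the DOS is locally bounded below. In a finite box, raising the energy increases the count at least as much as lowering the donor levels. The latter rate is again (S8), where now $\Sigma_j=v^2(TG^{(j)}T^\dagger)(j,j)$ and $G^{(j)}$ is the Green's function with orbital $j$ removed.

For independent site energies of bounded density, the fractional moments of the Green's function between those sites are bounded uniformly in the rest of the Hamiltonian [20]. Applied to the host sites, this gives $\mathbb E|\Sigma_j|^s\le C$. Thus $|\Sigma_j|$ is below a fixed constant with probability at least $1/2$. Since $\rho$ is positive and continuous, (S8) is at least $c|\Lambda|$ for bounded $\varepsilon$ and $y$.

These two estimates give $|\varepsilon_F(n)-\varepsilon_F(n')|\le C|n-n'|$ near $n_c$. Equation (S12) therefore holds at the Fermi level with $\delta=|n-n_c|$. As in Sec. VI, it is incompatible with Eq. (5) for $\nu<2/3$, which proves Theorem 3. ∎
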